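\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\bM}{\mathbf M}
\newcommand{\slope}{\mathfrak s}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1.}\enspace}

\begin{document}
\title{On nonlinear heat flows and martingales in Hadamard spaces}
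\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sturm proposed to define the heat flow of maps into a Hadamard space as a limit of many short barycentric averaging steps along a Markov semigroup. The existence of this limit, and of the associated martingales and nonlinear Dirichlet forms, has been known along subsequences or under restrictions on the spaces involved. We prove that the full limit exists for every strongly continuous symmetric Markov semigroup and every Hadamard target. It is the gradient flow of a canonical energy, which is the $\Gamma$-limit of Jost's approximate energies. Convergence also holds for a class of non-symmetric semigroups. We deduce that on Wiener space the iterated conditional barycenters of any integrable terminal value converge, along all partitions, to a continuous martingale. On closed manifolds we identify Sturm's flow with the gradient flow of the Korevaar--Schoen energy, and on $\RCD(K,\infty)$ spaces we obtain dimension-free Lipschitz estimates. The proof borrows a gap function and its slope from the construction of gradient descent-ascent flows by Isobe and Shimoyama and uses no compactness of the target.
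\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A Hadamard space is a complete CAT(0) space. Every probability measure $\mu$ with finite first moment on such a space has a barycenter $b(\mu)$. A Markov kernel $p_h$ therefore acts on maps $u$ with values in this space by
\begin{equation}\label{eq:T}
T_hu(x):=b\bigl(u_\#p_h(x,\cdot)\bigr).
\end{equation}
These operators go back to Jost \cite{J94} and Sturm \cite{S01}. They do not form a semigroup, because barycenters cannot be computed in stages. Sturm \cite{S05} accordingly defined the nonlinear heat flow as a limit of $T_h^{\lfloor t/h\rfloor}$ as $h\downarrow0$. He obtained convergence along a subsequence, using compactness in the target and a Wasserstein contraction property of the kernels.

This leaves a basic problem. Does the limit exist without compactness, and is it independent of the subsequence? The same problem arises for Jost's generalized Dirichlet forms \cite{J97}, which are subsequential $\Gamma$-limits. It arises again in passing from the discrete-time martingales of \cite{S02} to continuous time \cite{CS,P05}.

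We solve all three problems for symmetric Markov semigroups, with no geometric hypothesis on the domain and an arbitrary Hadamard target. One ingredient comes from the work of Isobe and Shimoyama \cite{IS} on saddle point dynamics. They control an implicit scheme through an antisymmetric gap function and its slope, so that no energy has to decrease. We attach such a gap function to every Markov kernel with an invariant measure, and reduce the problem to the convergence of resolvents (Section~\ref{sec:gap}). We prove this convergence by comparing two time scales (Section~\ref{sec:exist}). Martingales and the harmonic map heat flow are treated in Sections~\ref{sec:mart} and~\ref{sec:appl}.

\subsection{Problem setting}
Let $(N,d)$ be a separable Hadamard space with a base point $o$. Separability is only a convention: for a separably valued map into an arbitrary Hadamard space, one works in the closed convex hull of its range and $o$.

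Let $(M,m)$ be a $\sigma$-finite measure space, and let $(p_t)_{t\ge0}$ be a semigroup of Markov kernels on $M$ with $p_0(x,\cdot)=\delta_x$. We always assume that $m$ is invariant and that the operators $P_tg(x)=\int g(y)p_t(x,dy)$ are strongly continuous on $L^2(m)$.

Denote by $\cL$ the space of classes of measurable maps $u\colon M\to N$ with $d(u,o)\in L^2(m)$. It is a Hadamard space for the distance $D(u,v):=\|d(u,v)\|_{L^2(m)}$, and its geodesics are given pointwise. Put
\[
G_t(u,v):=\iint d^2(u(x),v(y))\,p_t(x,dy)\,m(dx),\qquad E_h(u):=\frac{G_h(u,u)}{4h}.
\]
In particular $G_0=D^2$. The functionals $E_h$ are the \emph{approximate energies}.

\begin{example}
If $N=\R$, then $T_h=P_h$ and the iteration is trivial. Now let $N$ be a tripod with legs of length one. The uniform measure on the three tips has its barycenter at the center. If we first average two tips, and then average the result with the third tip using the weights $2/3$ and $1/3$, we arrive at distance $1/3$ from the center. This discrepancy is invariant under scaling. Thus the error caused by subdividing one step can be as large as the increments themselves.
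\end{example}

\subsection{Summary of main results}
We work under the following alternative. Its second part allows non-symmetric kernels.

\begin{assumption}\label{ass}
One of the following conditions holds.
\begin{enumerate}
\item[(i)] The semigroup is \textbf{symmetric}: $m(dx)p_t(x,dy)=m(dy)p_t(y,dx)$ for all $t$.
\item[(ii)] The approximate energies are \textbf{asymptotically monotone}: there is a function $\omega\colon(0,1)\to[0,\infty)$ with $\omega(0+)=0$ such that
\[
\limsup_{j}E_{t_j}(u_j)\le(1+\omega(t))\limsup_jE_{h_j}(u_j)
\]
whenever $u_j\in\cL$, $h_j\downarrow0$ and $t_j\to t\in(0,1)$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Existence of the nonlinear heat flow]\label{thm:flow}
Suppose that Assumption~\ref{ass} holds. For every $f\in\cL$ the limit
\[
S_tf:=\lim_{h\downarrow0}T_h^{\lfloor t/h\rfloor}f
\]
exists in $\cL$, locally uniformly in $t\ge0$. The maps $S_t$ form a strongly continuous semigroup, and $d(S_tf,S_tg)\le P_t\,d(f,g)$ almost everywhere.

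Under Assumption~\ref{ass}(i), the whole family $E_h$ $\Gamma$-converges, as $h\downarrow0$, to a convex lower semicontinuous functional $E$ with dense domain. The curve $u_t=S_tf$ is the gradient flow of $E$ starting at $f$:
\begin{equation}\label{eq:EVI}
\frac12\frac{d}{dt}D^2(u_t,v)+E(u_t)\le E(v)\quad\text{for all }v\in\cL\text{ and a.e. }t>0.
\end{equation}
\end{theorem}

Part (i) needs no distance on $M$. It applies to diffusions on fractals, to jump processes and to infinite-dimensional diffusions, provided that they are symmetric.

We turn to martingales. A \emph{partition} is a set $\pi=\{0=r_0<r_1<\cdots\}$ with $r_k\to\infty$. Let $(\cF_t)$ be a filtration and let $\xi\in L^1(\cF_T;N)$, where $T<\infty$. Define $\bM^\pi_{r_k}\xi:=\xi$ for $r_k\ge T$ and, by backward recursion,
\[
\bM^\pi_{r_k}\xi:=b\bigl(\operatorname{Law}(\bM^\pi_{r_{k+1}}\xi\mid\cF_{r_k})\bigr).
\]
This is the discrete martingale of \cite{S02} with terminal value $\xi$.

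\begin{theorem}[Martingales with prescribed terminal value]\label{thm:mart}
Consider one of the following situations.
\begin{enumerate}
\item[(a)] Assumption~\ref{ass} holds, and $(\cF_t)$ is generated by a Markov process $X$ with kernels $p_t$ whose initial law is absolutely continuous with respect to $m$. The partitions are $\pi_j=h_j\mathbb N_0$ with $h_j\to0$.
\item[(b)] $(\cF_t)$ is generated by a Brownian motion in $\R^l$. The $\pi_j$ are arbitrary partitions whose mesh tends to zero.
\end{enumerate}
Then for every $\xi\in L^1(\cF_T;N)$ there is an adapted process $(\bM_t\xi)_{t\ge0}$, independent of $(\pi_j)$, such that $\bM^{\pi_j}_{t_j}\xi\to\bM_t\xi$ in $L^1$ whenever $\pi_j\ni t_j\to t$. Moreover,
\[
\bM_T\xi=\xi,\qquad \bM_s\bM_t\xi=\bM_s\xi\quad(s\le t),\qquad d(\bM_t\xi,\bM_t\eta)\le\mathbb E[d(\xi,\eta)\mid\cF_t].
\]
In situation (b) the process has a continuous version.
\end{theorem}

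Situation (b) yields pointwise convergence of Sturm's scheme for diffusions that need not be elliptic or symmetric, and need not have an invariant measure.

\begin{corollary}\label{cor:sde}
Define $T_h$ by \eqref{eq:T} from the transition kernels of a Brownian stochastic differential equation on $\R^n$ with time-independent Lipschitz coefficients. Let $u\colon\R^n\to N$ be bounded and Borel, and let $t>0$. Then $T_{h_1}\cdots T_{h_k}u$ converges at every point as $\max_ih_i\to0$ with $\sum_ih_i=t$.
\end{corollary}

Finally we specialize the domain. We write $\lip u$ for the pointwise Lipschitz constant of $u$.

\begin{theorem}[Harmonic map heat flow]\label{thm:geom}
\leavevmode
\begin{enumerate}
\item[(a)] Let $M$ be a closed Riemannian manifold with volume measure $m$. Let $P_t$ be generated by $\Delta+Z$, where $Z$ is a smooth divergence-free vector field. Then Assumption~\ref{ass}(ii) holds. If $Z=0$, then $E$ is one half of the Korevaar--Schoen energy, so that $S_t$ coincides with Mayer's flow \cite{May}.
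\item[(b)] Let $(M,\rho,m)$ be an $\RCD(K,\infty)$ space with $\operatorname{supp}m=M$, let $P_t$ be its heat semigroup, and put $I(t):=2\int_0^te^{2Ks}ds$. If $u\in\cL$ is bounded and $t>0$, then $S_tu$ has a Lipschitz representative, and
\begin{equation}\label{eq:revP}
I(t)\,(\lip S_tu)^2\le P_t\,d^2(u,z)-d^2(S_tu,z)\quad\text{for every }z\in N.
\end{equation}
If $u$ is also Lipschitz, then $\lip S_tu\le e^{-Kt}P_t\lip u$.
\end{enumerate}
\end{theorem}

The constants in (b) are those of the classical estimates for $N=\R$.

\begin{remark}[Scope]
We do not prove convergence for every non-symmetric semigroup or for every filtration. For a general symmetric semigroup we treat equal time steps only.
\end{remark}

\subsection{Related works}
Three lines of research meet in these results.

\topic{Gradient descent-ascent flows and product formulas}
The gap function and the slope in Section~\ref{sec:gap} are modeled on \cite[Section~4]{IS}. Our gap function plays the role of the expression $\phi(x',y)-\phi(x,y')$ attached there to a saddle function $\phi$. Lemmas~\ref{lem:evi} and~\ref{lem:slope} correspond to the discretized variational inequalities and the modified slope estimate of that paper. The recursion in Proposition~\ref{prop:CL} goes back to Crandall--Liggett \cite{CL} and Kobayashi \cite{Kob}.

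Our implicit step can be solved by a contraction, so the minimax theorem of \cite{IS} is not needed. The principle of its proof, that strong convexity makes minimizers converge without compactness, also appears in Proposition~\ref{prop:sym}. A general theory of non-gradient metric evolutions is developed by Conger, Hoffmann and Savar\'e \cite{CHS}. The passage from convergent resolvents to product formulas is classical \cite{BP}, and Stojkovic \cite{Sto} proved a version for convex functionals on Hadamard spaces. The main new point here is that the resolvents of the operators \eqref{eq:T} do converge.

\topic{Nonlinear Dirichlet forms and martingales}
Approximate energies are known to converge when the domain is a Riemannian manifold \cite{KS}, when it has a measure contraction property \cite{KuS}, and when the target has a lower curvature bound \cite{S97}. These results rest on an almost monotonicity property resembling Assumption~\ref{ass}(ii). Lemma~\ref{lem:scales} provides an inequality in the opposite direction, which holds for every symmetric semigroup. It is based on the iterated variance inequality \eqref{eq:chain}. Versions of that inequality were used by Gromov \cite{Gro} for harmonic maps and by Mendel and Naor \cite{MN} for metric Markov cotype.

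For smooth targets, martingales with prescribed terminal value were constructed by Kendall \cite{Ken}, Picard \cite{P94} and Arnaudon \cite{Arn}. Picard \cite{P05} treated trees. Christiansen and Sturm \cite{CS} treated metric targets under additional hypotheses, such as compactness or a lower curvature bound. We know of no earlier convergence theorem for general Hadamard targets, even on Wiener space.

\topic{Regularity of maps into CAT(0) spaces}
Lipschitz regularity of harmonic maps is due to Korevaar and Schoen \cite{KS} for smooth domains, to Zhang and Zhu \cite{ZZ} for Alexandrov domains, and to Gigli \cite{Gig} and Mondino and Semola \cite{MS} for finite-dimensional $\RCD$ domains. Regularity of the heat flow on smooth domains is studied in \cite{LSSW,ZZ26}. Sturm \cite{S05} observed that his scheme inherits Lipschitz bounds from the linear semigroup. Theorem~\ref{thm:flow} transfers such bounds to a gradient flow, and Theorem~\ref{thm:geom}(b) does so with no upper bound on the dimension.

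\section{Gap functions and resolvents of nonlinear Markov operators}\label{sec:gap}
The goal of this section is an estimate between the iterates of $T_h$ and an implicit scheme, uniformly in $h$. Assumption~\ref{ass} is not used.

\subsection{Basic properties of barycenters and of the gap function}
We use the following facts from \cite{S03}. The distance is jointly convex along geodesics, and
\begin{gather}
\int d^2(z,y)\,\mu(dy)\ge d^2(z,b(\mu))+\int d^2(b(\mu),y)\,\mu(dy),\label{eq:var}\\
d(b(\mu),b(\nu))\le W_1(\mu,\nu),\label{eq:W1}\\
d^2(x_1,x_3)+d^2(x_2,x_4)\le d^2(x_1,x_2)+d^2(x_2,x_3)+d^2(x_3,x_4)+d^2(x_4,x_1).\label{eq:quad}
\end{gather}
By \eqref{eq:W1} we have $d(T_hu,T_hv)\le P_h\,d(u,v)$. Hence $T_h$ is a nonexpansive map of $\cL$ into itself, and it preserves the maps with values in a given closed ball. Each $G_t$ is jointly convex.

\begin{lemma}\label{lem:basic}
For maps in $\cL$, for $r,s\ge0$ and for $h>0$, we have
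\begin{gather}
G_{r+s}(u,w)^{1/2}\le G_r(u,v)^{1/2}+G_s(v,w)^{1/2},\label{eq:tri}\\
\bigl|G_{r+s}(u,v)^{1/2}-G_r(u,v)^{1/2}\bigr|\le G_s(v,v)^{1/2},\label{eq:time}\\
G_r(u,v')+G_r(u',v)\le G_r(u,v)+G_r(u',v')+D^2(u,u')+D^2(v,v'),\label{eq:Q}\\
G_{r+h}(v,u)\ge G_r(v,T_hu)+G_h(T_hu,u).\label{eq:V}
\end{gather}
Moreover, $G_s(u,u)\to0$ as $s\downarrow0$.
\end{lemma}
\begin{proof}
The first two inequalities follow from Minkowski's inequality for the measure $m(dx)p_r(x,dy)p_s(y,dz)$ and the invariance of $m$. For \eqref{eq:Q}, apply \eqref{eq:quad} to the points $u(x),v(y),v'(y),u'(x)$. For \eqref{eq:V}, apply \eqref{eq:var} to $\mu=u_\#p_h(y,\cdot)$ and $z=v(x)$. In both cases integrate against $m(dx)p_r(x,dy)$.

If $m(A)<\infty$, strong continuity gives
\[
\iint|1_A(x)-1_A(y)|\,p_s(x,dy)\,m(dx)=2m(A)-2\langle1_A,P_s1_A\rangle\longrightarrow0.
\]
This proves the last assertion for finitely valued $u\in\cL$. Such maps are dense, and \eqref{eq:tri} gives the general case.
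\end{proof}

Let $u_k=T_{h_k}u_{k-1}$ for $1\le k\le n$, and let $t=\sum_kh_k$. Iterating \eqref{eq:V} gives
\begin{equation}\label{eq:chain}
G_t(v,u_0)\ge D^2(v,u_n)+\sum_{k=1}^nG_{h_k}(u_k,u_{k-1})\quad\text{for all }v\in\cL.
\end{equation}

\begin{definition}[Gap function and modified slope]
For $u,v\in\cL$ set
\[
\Psi_h(u,v):=E_h(v)-E_h(u)+\frac{G_h(v,u)-G_h(u,v)}{4h},\qquad
\slope_h(u):=\sup_{v\ne u}\frac{\Psi_h(v,u)^+}{D(u,v)}.
\]
\end{definition}

The function $\Psi_h$ is antisymmetric. Its last term vanishes when the kernel is symmetric. Applying \eqref{eq:Q} twice, we get
\[
|G_h(u,u)+G_h(v,v)-G_h(u,v)-G_h(v,u)|\le2D^2(u,v),
\]
which can be rewritten as
\begin{equation}\label{eq:gap}
\bigl|2h\Psi_h(u,v)-G_h(v,u)+G_h(u,u)\bigr|\le D^2(u,v).
\end{equation}

\subsection{A resolvent operator via an equilibrium problem}
Let $h,\tau>0$ and $\theta:=\tau/(\tau+h)$. For $f\in\cL$ we define $J^h_\tau f$ as the solution $w\in\cL$ of
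\begin{equation}\label{eq:res}
w(x)=b\bigl(\theta\,w_\#p_h(x,\cdot)+(1-\theta)\delta_{f(x)}\bigr).
\end{equation}
In words, each site minimizes its own quadratic cost, given the values at the other sites. By \eqref{eq:W1}, the right-hand side is $\theta$-Lipschitz in $w\in\cL$ and $(1-\theta)$-Lipschitz in $f\in\cL$. Therefore $J^h_\tau$ is well defined and nonexpansive. For fixed $f$ and $\tau$ we abbreviate
\[
\Lambda(w,v):=\frac{D^2(w,v)+D^2(w,f)-D^2(v,f)}{2\tau}.
\]

\begin{lemma}[Discretized variational inequality]\label{lem:evi}
Let $w=J^h_\tau f$. For all $v\in\cL$ and $r\ge0$,
\begin{gather}
G_{r+h}(v,w)-G_r(v,w)\ge G_h(w,w)+\frac h\tau\bigl(G_r(v,w)+D^2(w,f)-G_r(v,f)\bigr),\label{eq:R}\\
\Lambda(w,v)\le\frac{G_h(v,w)-G_h(w,w)-D^2(v,w)}{2h}\le\Psi_h(w,v).\label{eq:devi}
\end{gather}
Furthermore,
\begin{equation}\label{eq:bound}
4\tau E_h(w)+D^2(w,f)+D^2(w,o)\le D^2(f,o),
\end{equation}
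and $\kappa_f(\tau):=\sup_{h>0}D(J^h_\tau f,f)$ tends to zero as $\tau\downarrow0$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:var} to the measure defining $w(y)$ in \eqref{eq:res}, with $z=v(x)$. Dividing by $\theta$ and integrating against $m(dx)p_r(x,dy)$ gives \eqref{eq:R}. The case $r=0$ is the first inequality of \eqref{eq:devi}, and the second follows from \eqref{eq:gap}. Taking $r=0$ and $v=o$, and using $G_h(o,w)=D^2(o,w)$, we obtain \eqref{eq:bound}.

Dropping nonnegative terms in \eqref{eq:R} yields
\[
G_r(f,w)\le\theta G_{r+h}(f,w)+(1-\theta)G_r(f,f).
\]
All three values of $G$ here are at most $4D^2(f,o)$. Iteration therefore gives
\[
D^2(f,w)\le\sum_{k\ge0}(1-\theta)\theta^kG_{kh}(f,f).
\]
The mean of $kh$ for these weights is $\tau$. By Markov's inequality,
\[
\kappa_f(\tau)^2\le\sup_{r\le\sqrt\tau}G_r(f,f)+4\sqrt\tau\,D^2(f,o),
\]
and the right-hand side tends to zero by Lemma~\ref{lem:basic}.
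\end{proof}

\subsection{Estimate of the slope and comparison of the two schemes}
The modified slope controls one step of either scheme.

\begin{lemma}[Slope estimate]\label{lem:slope}
For every $f\in\cL$,
\[
\slope_h(J^h_\tau f)\le\frac{D(J^h_\tau f,f)}{\tau}\le\slope_h(f),\qquad\frac{D(T_hf,f)}{h}\le\slope_h(f).
\]
\end{lemma}
\begin{proof}
Let $w=J^h_\tau f$. Antisymmetry, \eqref{eq:devi} and the triangle inequality give
\[
\Psi_h(v,w)\le-\Lambda(w,v)\le\frac{D(w,f)D(w,v)}{\tau}.
\]
This is the first inequality. The choice $v=f$ in \eqref{eq:devi} gives $D^2(w,f)/\tau\le\Psi_h(w,f)$, which proves the second.

For the third, let $(v_s)_{s\in[0,1]}$ be the geodesic from $f$ to $T_hf$, and let $\delta>0$ be its length. The CAT(0) inequality and \eqref{eq:V} with $r=0$ imply
\[
G_h(v_s,f)\le(1-s)G_h(f,f)+sG_h(T_hf,f)-s(1-s)\delta^2\le G_h(f,f)-s(2-s)\delta^2.
\]
By \eqref{eq:gap}, it follows that $2h\Psi_h(v_s,f)\ge2s(1-s)\delta^2$. Divide by $D(v_s,f)=s\delta$ and let $s\downarrow0$.
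\end{proof}

\begin{proposition}\label{prop:CL}
If $\slope_h(f)<\infty$, then for all integers $k,n\ge0$,
\begin{equation}\label{eq:CL}
D^2\bigl(T_h^kf,(J^h_\tau)^nf\bigr)\le\slope_h(f)^2\bigl((kh-n\tau)^2+kh^2+n\tau^2\bigr).
\end{equation}
For every $f\in\cL$, $h\le\tau$ and $t\in[0,T]$,
\begin{equation}\label{eq:uniform}
D\bigl(T_h^{\lfloor t/h\rfloor}f,(J^h_\tau)^{\lfloor t/\tau\rfloor}f\bigr)\le3\kappa_f\bigl(\sqrt{\tau^2+2T\tau}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $u'=T_hu$ and $w=J^h_\tau g$. We test the variational inequality of each map with the other map. By \eqref{eq:V} and \eqref{eq:R} with $r=0$,
\begin{align*}
G_h(w,u)&\ge G_h(u',u)+D^2(u',w),\\
G_h(u',w)&\ge G_h(w,w)+\Bigl(1+\frac h\tau\Bigr)D^2(u',w)-\frac h\tau D^2(u',g).
\end{align*}
By \eqref{eq:Q}, the sum of the left-hand sides is at most
\[
G_h(u',u)+G_h(w,w)+D^2(u',w)+D^2(u,w).
\]
All values of $G_h$ cancel, and we are left with
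\[
D^2(u',w)\le\theta D^2(u,w)+(1-\theta)D^2(u',g).
\]
Hence the left-hand side $a_{k,n}$ of \eqref{eq:CL} satisfies $a_{k,n}\le\theta a_{k-1,n}+(1-\theta)a_{k,n-1}$ for $k,n\ge1$. Since $\theta h=(1-\theta)\tau$, the right-hand side of \eqref{eq:CL} satisfies the same recursion with equality. For $k=0$ or $n=0$, the estimate follows from Lemma~\ref{lem:slope} and nonexpansiveness. Induction on $k+n$ proves \eqref{eq:CL}.

Now put $\sigma:=\sqrt{\tau^2+2T\tau}$ and $f':=J^h_\sigma f$. Then $D(f,f')\le\kappa_f(\sigma)$ and $\slope_h(f')\le\kappa_f(\sigma)/\sigma$. For $k=\lfloor t/h\rfloor$ and $n=\lfloor t/\tau\rfloor$, the last factor in \eqref{eq:CL} is at most $\sigma^2$. Apply \eqref{eq:CL} to $f'$ and use nonexpansiveness twice to get \eqref{eq:uniform}.
\end{proof}

\section{Existence results for the nonlinear heat flow}\label{sec:exist}
In view of \eqref{eq:uniform}, Theorem~\ref{thm:flow} depends on the convergence of $J^h_\tau f$ as $h\downarrow0$ for fixed $\tau$. We treat the two parts of Assumption~\ref{ass} separately. Throughout, we write $w_h:=J^h_\tau f$ and $R:=D(f,o)$. Since $\cL$ is complete, it suffices to prove
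\begin{equation}\label{eq:cauchy}
\lim_{t\downarrow0}\limsup_{h\downarrow0}D(w_h,w_t)=0.
\end{equation}

\subsection{Convergence of the resolvents for symmetric semigroups}
The next lemma says that the energy at a coarse scale can be matched at every much finer scale, after a small change of the map.

\begin{lemma}[Comparison of two time scales]\label{lem:scales}
Suppose that Assumption~\ref{ass}(i) holds. For $u\in\cL$ and $t>0$ there are maps $\tilde u_h\in\cL$, $0<h\le t$, such that
\[
\limsup_{h\downarrow0}E_h(\tilde u_h)\le E_t(u),\qquad\limsup_{h\downarrow0}D(\tilde u_h,u)\le5\sqrt{tE_t(u)}.
\]
\end{lemma}
\begin{proof}
We begin with two consequences of symmetry. Let $v,v'\in\cL$ have midpoint $\bar v$. The pair $(\bar v,\bar v)$ is the midpoint of $(v,v')$ and $(v',v)$, so joint convexity gives
\begin{equation}\label{eq:mid}
G_h(\bar v,\bar v)\le G_h(v,v').
\end{equation}
Next, consider the measure $m(dy)\prod_{i=1}^3p_{h/2}(y,dx_i)$. The marginal of any two of the $x_i$ is $m(dx)p_h(x,dx')$. We apply Minkowski's inequality to
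\[
d(v(x_1),v'(x_1))\le d(v(x_1),v'(x_2))+d(v'(x_2),v(x_3))+d(v(x_3),v'(x_1))
\]
and obtain
\begin{equation}\label{eq:three}
D(v,v')\le3G_h(v,v')^{1/2}.
\end{equation}

Let $n:=\lfloor t/h\rfloor$, $u_k:=T_h^ku$ and $q_k:=G_h(u_k,u_{k-1})$. By \eqref{eq:V}, the map $u_{k+1}$ minimizes $G_h(\cdot,u_k)$. Hence $q_{k+1}\le G_h(u_{k-1},u_k)=q_k$. Inequality \eqref{eq:chain} with $v=u$ now gives
\[
D^2(u,u_n)+nq_n\le G_{nh}(u,u).
\]
Let $\tilde u_h$ be the midpoint of $u_{n-1}$ and $u_n$. By \eqref{eq:mid} and \eqref{eq:three},
\[
E_h(\tilde u_h)\le\frac{q_n}{4h}\le E_{nh}(u),\qquad
D(\tilde u_h,u)\le D(u_n,u)+\tfrac32q_n^{1/2}\le\tfrac52G_{nh}(u,u)^{1/2}.
\]
Finally, $G_{nh}(u,u)\to G_t(u,u)=4tE_t(u)$ as $h\downarrow0$, by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proposition}\label{prop:sym}
Suppose that Assumption~\ref{ass}(i) holds. Then $E_h$ $\Gamma$-converges to a convex lower semicontinuous functional $E$. For all $f$ and $\tau$, the maps $J^h_\tau f$ converge to the minimizer of $E+D^2(\cdot,f)/(2\tau)$.
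\end{proposition}
\begin{proof}
Put $F_h:=E_h+D^2(\cdot,f)/(2\tau)$ and $\mu_h:=F_h(w_h)$. By symmetry, \eqref{eq:devi} reads
\begin{equation}\label{eq:growth}
\mu_h+\frac{D^2(v,w_h)}{2\tau}\le F_h(v)\quad\text{for all }v\in\cL.
\end{equation}
In particular $0\le\mu_h\le R^2/(2\tau)$. Fix $t\le1$ and apply Lemma~\ref{lem:scales} to $w_t$. By \eqref{eq:bound}, the resulting maps $\tilde w_h$ satisfy
\[
\limsup_{h\downarrow0}D(\tilde w_h,w_t)\le C\sqrt t,\qquad\limsup_{h\downarrow0}F_h(\tilde w_h)\le\mu_t+C\sqrt t,
\]
where $C$ depends only on $R$ and $\tau$. It follows that $\limsup_{h\downarrow0}\mu_h\le\liminf_{t\downarrow0}\mu_t$. Thus $\mu_h$ has a limit $\mu$. Inserting $v=\tilde w_h$ in \eqref{eq:growth}, we find
\[
\limsup_{h\downarrow0}D(w_h,w_t)\le C\sqrt t+\bigl(2\tau(\mu_t-\mu+C\sqrt t)\bigr)^{1/2}.
\]
This proves \eqref{eq:cauchy}.

Let $E$ be the lower $\Gamma$-limit of $E_h$. It is lower semicontinuous and vanishes at $o$. Suppose that $E(u)<\infty$, and choose $t_j\downarrow0$ and $u_j\to u$ with $E_{t_j}(u_j)\to E(u)$. Given $\varepsilon>0$, Lemma~\ref{lem:scales} shows that for all large $j$,
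\[
\limsup_{h\downarrow0}\ \inf_{D(v,u)<\varepsilon}E_h(v)\le E_{t_j}(u_j).
\]
Hence the upper $\Gamma$-limit is at most $E$, and $E_h$ $\Gamma$-converges. Each $E_h$ is convex and geodesics depend continuously on their endpoints, so $E$ is convex. Passing to the limit in \eqref{eq:growth} along a recovery family for $v$ shows that $\lim_hw_h$ minimizes $E+D^2(\cdot,f)/(2\tau)$.
\end{proof}

\subsection{Convergence of the resolvents without symmetry}
Here $w_h$ need not minimize $F_h$. We show instead that it nearly satisfies the variational inequality of a coarser scale, and then use the antisymmetry of the gap function.

\begin{proposition}\label{prop:nonsym}
Suppose that Assumption~\ref{ass}(ii) holds. Then $J^h_\tau f$ converges as $h\downarrow0$, for all $f$ and $\tau$.
\end{proposition}
\begin{proof}
Fix $t<1$ and let $h\le t$. Write $w=w_h$, $v=w_t$ and $s=h\lfloor t/h\rfloor$. By \eqref{eq:bound}, the maps $v,w,f$ lie within distance $R$ of $o$. So all values of $G_r$ on pairs of them are at most $4R^2$.

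For $r\in\{0,h,\dots,s\}$, inequalities \eqref{eq:R} and \eqref{eq:time} give respectively
\[
G_r(v,w)\ge D^2(v,w)-\frac{4R^2t}{\tau},\qquad G_r(v,f)\le D^2(v,f)+4R\,G_r(f,f)^{1/2}.
\]
Insert these bounds in the right-hand side of \eqref{eq:R} and sum over $r=0,h,\dots,s-h$. We obtain
\[
G_s(v,w)-D^2(v,w)\ge4sE_h(w)+2s\bigl(\Lambda(w,v)-\varepsilon(t)\bigr),
\]
where
\[
\varepsilon(t):=\frac{2R^2t}{\tau^2}+\frac{2R}{\tau}\sup_{r\le t}G_r(f,f)^{1/2}
\]
tends to zero with $t$. By \eqref{eq:gap} at the scale $s$,
\begin{equation}\label{eq:first}
\Lambda(w,v)\le\Psi_s(w,v)+2\bigl(E_s(w)-E_h(w)\bigr)+\varepsilon(t).
\end{equation}

On the other hand, \eqref{eq:devi} for $v=J^t_\tau f$ gives
\[
2t\Lambda(v,w)\le G_t(w,v)-G_t(v,v)-D^2(v,w).
\]
The map $v$ does not depend on $h$. By \eqref{eq:time}, replacing $t$ by $s$ in this inequality costs $o(1)$ as $h\downarrow0$. Using \eqref{eq:gap} again, we get
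\begin{equation}\label{eq:second}
\Lambda(v,w)\le\Psi_s(v,w)+o(1).
\end{equation}

Add \eqref{eq:first} and \eqref{eq:second}. The gap terms cancel, and $\Lambda(w,v)+\Lambda(v,w)=D^2(v,w)/\tau$. We have $E_h(w_h)\le R^2/(4\tau)$ by \eqref{eq:bound}. Apply Assumption~\ref{ass}(ii) along subsequences on which $E_h(w_h)$ converges. This yields
\[
\limsup_{h\downarrow0}D^2(w_h,w_t)\le\tfrac12R^2\omega(t)+\tau\varepsilon(t),
\]
and \eqref{eq:cauchy} follows.
\end{proof}

\subsection{Existence of the flow}
\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Propositions~\ref{prop:sym} and~\ref{prop:nonsym}, the limit $J_\tau f:=\lim_hJ^h_\tau f$ exists for every $f$. Since these maps are nonexpansive, $(J^h_\tau)^nf\to J_\tau^nf$ for each $n$. For fixed $\tau$ and $T$, only finitely many powers of $J^h_\tau$ occur in \eqref{eq:uniform}. Therefore
\[
\limsup_{h,h'\downarrow0}\ \sup_{t\le T}D\bigl(T_h^{\lfloor t/h\rfloor}f,T_{h'}^{\lfloor t/h'\rfloor}f\bigr)\le6\kappa_f\bigl(\sqrt{\tau^2+2T\tau}\bigr).
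\]
Letting $\tau\downarrow0$ proves the locally uniform convergence.

From \eqref{eq:chain} we have $D^2(T_h^kf,f)\le G_{kh}(f,f)$. Hence $T_hf\to f$ as $h\downarrow0$, and $D^2(S_tf,f)\le G_t(f,f)$. The integers $\lfloor(t+s)/h\rfloor$ and $\lfloor t/h\rfloor+\lfloor s/h\rfloor$ differ by at most one. It follows that $S_t$ is a strongly continuous semigroup. The inequality $d(T_h^kf,T_h^kg)\le P_{kh}d(f,g)$ passes to the limit in $L^2(m)$.

Letting $h\downarrow0$ in \eqref{eq:uniform} with $\tau=t/n$ gives $S_tf=\lim_nJ_{t/n}^nf$. Under Assumption~\ref{ass}(i), the map $J_\tau$ is the proximal map of $E$. The domain of $E$ is dense because $D(J_\tau f,f)\le\kappa_f(\tau)$. For a proper convex lower semicontinuous functional on a Hadamard space, and for $f$ in the closure of its domain, this exponential formula yields the unique solution of \eqref{eq:EVI} starting at $f$; see \cite{May} and \cite[Theorem~4.0.4]{AGS}.
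\end{proof}

\section{Existence results for martingales}\label{sec:mart}
We first remove the restriction to equal steps for Brownian motion. Both parts of Theorem~\ref{thm:mart} then follow from one argument.

\subsection{Arbitrary partitions for the Gaussian semigroup}
\begin{proposition}\label{prop:gauss}
Let $M=\R^l$, let $m$ be Lebesgue measure, and let $p_t$ be the Brownian kernels. For every $f\in\cL$, we have $T_{h_n}\cdots T_{h_1}f\to S_Tf$ as $\max_kh_k\to0$ and $\sum_kh_k\to T$.
\end{proposition}
\begin{proof}
Write
\[
g_t(u):=G_t(u,u)=\int D^2(u,u(\cdot+a))\,p_t(0,da).
\]
The map $T_h$ is nonexpansive and commutes with translations. Also $D(u,u(\cdot+ia))\le iD(u,u(\cdot+a))$ for positive integers $i$. Hence
\begin{equation}\label{eq:gauss}
g_t(T_hu)\le g_t(u),\qquad g_{i^2h}(u)\le i^2g_h(u).
\end{equation}
Apply the second inequality to a recovery family with $h=t/i^2$. This gives $E_t\le E$. By density we may thus assume that $f$ lies in
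\[
\mathcal D:=\{u\in\cL:g_t(u)\le Lt\text{ for all }t>0\}
\]
for some $L$. The set $\mathcal D$ is invariant under all $T_h$. The case $T=0$ follows from \eqref{eq:chain}, so let $T>0$.

\emph{Step 1: one short step.} We claim that for $u\in\mathcal D$ and $h\le t$,
\begin{equation}\label{eq:short}
\frac{G_h(T_hu,u)}{h}\ge\frac{g_t(u)}{t}-5L(h/t)^{1/4}.
\end{equation}
Put $V:=G_h(T_hu,u)$. By \eqref{eq:V} we have $V+D^2(u,T_hu)\le Lh$. The midpoint $\bar u$ of $u$ and $T_hu$ satisfies $g_h(\bar u)\le V$ by \eqref{eq:mid}. Let $i:=\lfloor\sqrt{t/h}\rfloor$, so that $0\le t-i^2h\le2\sqrt{th}$. By \eqref{eq:tri} and \eqref{eq:gauss},
\begin{align*}
g_t(u)^{1/2}&\le g_{t-i^2h}(u)^{1/2}+2D(u,\bar u)+i\,g_h(\bar u)^{1/2}\\
&\le(2L\sqrt{th})^{1/2}+(Lh)^{1/2}+(tV/h)^{1/2}.
\end{align*}
Both $g_t(u)/t$ and $V/h$ are at most $L$, and \eqref{eq:short} follows.

\emph{Step 2: one block.} Consider steps of total length $t$ and of size at most $\delta\le t$, leading from $u\in\mathcal D$ to $u^+$. Let $q(u)$ be the sum in \eqref{eq:chain}. Put $e(u):=g_t(u)-q(u)$ and $\eta:=5L(\delta/t)^{1/4}$. By \eqref{eq:chain}, \eqref{eq:short} and \eqref{eq:gauss},
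\begin{equation}\label{eq:e}
D^2(u,u^+)\le e(u)\le g_t(u)-g_t(u^+)+\eta t.
\end{equation}
Together with \eqref{eq:tri}, this gives
\[
G_t(u^+,u)-q(u)\le2e(u)+2\sqrt{Lt\,e(u)}=:c(u).
\]
Let a second family of such steps lead from $v\in\mathcal D$ to $v^+$. Test \eqref{eq:chain} for the first family with $v^+$, and for the second family with $u^+$. Adding the results and using \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:block}
D^2(u^+,v^+)\le D^2(u,v)+c(u)+c(v).
\end{equation}

\emph{Step 3: summation.} Take two partitions of $[0,T']$ of mesh at most $\delta$. Fix an integer $k$ and put $t:=T'/k$. Insert the multiples of $t$ in both partitions. Each step moves an element of $\mathcal D$ by at most $\sqrt{L\delta}$. So each insertion changes the final map by at most $3\sqrt{L\delta}$.

By \eqref{eq:e}, the sum of the quantities $e$ over the $k$ blocks of either partition is at most $\beta:=Lt+\eta T'$. By \eqref{eq:block} and the Cauchy--Schwarz inequality, the final maps of the two original partitions are at distance at most
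\[
6k\sqrt{L\delta}+\bigl(4\beta+4\sqrt{LT'\beta}\bigr)^{1/2}.
\]
This tends to zero if first $\delta\to0$ and $T'\to T$, and then $k\to\infty$. Choose the second partition to be uniform and apply Theorem~\ref{thm:flow}.
\end{proof}

\subsection{Convergence of iterated conditional barycenters}
\begin{proof}[Proof of Theorem~\ref{thm:mart}]
In situation (b), let $X$ be the Brownian motion plus an independent starting point with a density. Adjoining an independent variable does not change the conditional laws of Brownian functionals. It is therefore enough to work with the filtration of $X$ in both situations.

We use two observations. First, \eqref{eq:W1} and backward induction give
\begin{equation}\label{eq:contr}
d(\bM^\pi_t\xi,\bM^\pi_t\eta)\le\mathbb E[d(\xi,\eta)\mid\cF_t]\quad\text{for }t\in\pi.
\end{equation}
Second, suppose that $f_j\to f$ in $\cL$, that these maps take values in a fixed ball, and that $t_j\to t$. Then
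\begin{equation}\label{eq:stoch}
f_j(X_{t_j})\to f(X_t)\quad\text{in }L^1.
\end{equation}
Indeed, let $\varrho$ be the density of $X_0$ and let $C$ be the diameter of the ball. For every $A>0$, the expected distance is at most
\[
\sqrt A\,\bigl(D(f_j,f)+G_{|t_j-t|}(f,f)^{1/2}\bigr)+C\,\mathbb P(\varrho(X_0)>A).
\]

Call $\xi$ \emph{good} if there is a process $\bM_t\xi$ for which the asserted convergence holds for all admissible choices of $\pi_j$ and $t_j$. In situation (b) we also require a continuous version. The good variables form a closed subset of $L^1(\cF_T;N)$. This follows from \eqref{eq:contr} and, for the continuous versions, from Doob's maximal inequality. By density it suffices to prove that every $\xi\in L^1(\sigma(X_{s_1},\dots,X_{s_k});N)$ is good, where $0=s_1<\dots<s_k\le T$.

We argue by induction on $k$. For $k=1$ all the processes are constant in time. For $k\ge2$ put $r:=s_{k-1}$ and $s:=s_k$. By density again, we may assume that
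\[
\xi=f_i(X_s)\quad\text{on }B_i,
\]
where the $B_i\in\sigma(X_{s_1},\dots,X_{s_{k-1}})$ form a finite partition and the $f_i\in\cL$ are bounded. In situation (b) we may also assume that the $f_i$ are Lipschitz. To see this, replace $f_i$ by $T_\varepsilon f_i$, which is Lipschitz by \eqref{eq:W1} because $x\mapsto p_\varepsilon(x,\cdot)$ is Lipschitz in total variation.

Let $a_j$ and $c_j$ be the first points of $\pi_j$ not smaller than $r$ and $s$, respectively. Set $\xi_j:=f_i(X_{c_j})$ on $B_i$. By \eqref{eq:stoch} and \eqref{eq:contr}, we may replace $\xi$ by $\xi_j$ when computing limits. There are three ranges for $t_j$.

If $t_j\ge c_j$, then $\bM^{\pi_j}_{t_j}\xi_j=\xi_j\to\xi$.

If $a_j\le t_j\le c_j$, let $h_1,\dots,h_n$ be the successive gaps of $\pi_j$ between $t_j$ and $c_j$. The Markov property gives
\[
\bM^{\pi_j}_{t_j}\xi_j=(T_{h_1}\cdots T_{h_n}f_i)(X_{t_j})\quad\text{on }B_i.
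\]
This converges to $(S_{s-t}f_i)(X_t)$ on $B_i$, by \eqref{eq:stoch} together with Theorem~\ref{thm:flow} or Proposition~\ref{prop:gauss}. In particular, $\eta_j:=\bM^{\pi_j}_{a_j}\xi_j$ converges to the variable $\eta$ that equals $(S_{s-r}f_i)(X_r)$ on $B_i$. By the induction hypothesis, $\eta$ is good.

If $t_j\le a_j$, then $\bM^{\pi_j}_{t_j}\xi_j=\bM^{\pi_j}_{t_j}\eta_j\to\bM_t\eta$ by \eqref{eq:contr}.

These limits agree at $t=r$ and at $t=s$, so the convergence holds for every sequence $t_j$. In situation (b), the maps $T_h^nf_i$ have a common Lipschitz constant by translation invariance. Also
\[
d(T_h^nf_i(x),f_i(x))\le\int d(f_i(y),f_i(x))\,p_{nh}(x,dy)\le C\sqrt{nh}.
\]
Thus $(t,x)\mapsto S_tf_i(x)$ has a continuous representative, and the limit process has a continuous version. This completes the induction.

Choosing $t_j\le t$ shows that $\bM_t\xi$ is $\cF_t$-measurable. Choosing $t_j\ge T$ shows that $\bM_T\xi=\xi$. The other two properties follow by passing to the limit in \eqref{eq:contr} and in the identity $\bM^\pi_s\bM^\pi_t=\bM^\pi_s$. In \eqref{eq:contr} one takes $t_j\ge t$ and first conditions on $\cF_t$.
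\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sde}]
Let $Y$ be the strong solution starting at $y$. It is a Markov process for the Brownian filtration. If the first gaps of $\pi$ are $h_1,\dots,h_k$, then $T_{h_1}\cdots T_{h_k}u(y)=\bM^\pi_0(u(Y_t))$. Now apply Theorem~\ref{thm:mart}(b).
\end{proof}

\section{Applications for the harmonic map heat flow}\label{sec:appl}
We first identify the limit energy on smooth domains. We then use the convergence of the scheme to prove regularity on singular domains.

\subsection{Identification with the Korevaar--Schoen energy}
Let $M$ be a closed Riemannian manifold of dimension $n$, with distance $\rho$. Give the unit tangent bundle $SM$ the Liouville measure $d\zeta$ with fibers of mass one. Let $\gamma_\zeta$ be the geodesic with initial velocity $\zeta$. For $u\in\cL$ define
\[
\phi_u(r)^2:=\int_{SM}d^2\bigl(u(\gamma_\zeta(0)),u(\gamma_\zeta(r))\bigr)\,d\zeta.
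\]
The geodesic flow preserves $d\zeta$. Hence
\begin{equation}\label{eq:sub}
|\phi_u(r+s)-\phi_u(r)|\le\phi_u(s),\qquad\phi_u(s)\le\phi_u(r+s)+\phi_u(r),
\end{equation}
and $|\phi_u-\phi_v|\le2D(u,v)$. The Korevaar--Schoen energy \cite[Section~1]{KS}, normalized to equal $\int|du|^2dm$ for smooth maps, is
\[
E^{KS}(u)=n\limsup_{r\downarrow0}\frac{\phi_u(r)^2}{r^2}=n\sup_{r>0}\frac{\phi_u(r)^2}{r^2}.
\]
The second equality follows from subadditivity.

\begin{proof}[Proof of Theorem~\ref{thm:geom}(a)]
We use two standard properties of the heat kernel of $\Delta+Z$ \cite{Aro,BGV}. For $h\le2$ it is bounded by $Ch^{-n/2}e^{-c\rho^2/h}$. Moreover,
\[
(4\pi h)^{n/2}p_h\bigl(\gamma_\zeta(0),\gamma_\zeta(\sqrt hs)\bigr)\longrightarrow e^{-s^2/4}\quad\text{as }h\downarrow0,
\]
uniformly in $\zeta$ and for bounded $s$. In polar coordinates we can therefore write
\[
E_h(u)=\frac1{4h}\int_0^\infty\!\!\int_{SM}d^2\bigl(u(\gamma_\zeta(0)),u(\gamma_\zeta(\sqrt hs))\bigr)k_h(s,\zeta)\,d\zeta\,ds,
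\]
where $k_h$ vanishes beyond the cut locus and $0\le k_h\le Cs^{n-1}e^{-cs^2}$. As $h\downarrow0$, the weights $k_h$ converge locally uniformly to the density $k(s)$ of the norm of a centered Gaussian vector with covariance $2\,\mathrm{Id}$. Note that $\int s^2k\,ds=2n$. Define $\omega$ by
\[
2n(1+\omega(t))=\int_0^\infty s^2\sup_{h\le2t,\ \zeta}k_h(s,\zeta)\,ds.
\]
Then $\omega\ge0$, and $\omega(0+)=0$ by dominated convergence.

Let $h_j\downarrow0$, suppose that $E_{h_j}(u_j)$ is bounded, and put $\phi_j:=\phi_{u_j}$. For large $j$ we have $\int_1^3\phi_j(\sqrt{h_j}s)^2ds\le Ch_j$. Averaging the second inequality of \eqref{eq:sub} over $r\in[\sqrt{h_j},2\sqrt{h_j}]$ gives $\phi_j\le C\sqrt{h_j}$ on $[0,\sqrt{h_j}]$. By the first inequality of \eqref{eq:sub},
\begin{equation}\label{eq:equi}
|\phi_j(r)-\phi_j(r')|\le C\bigl(|r-r'|+\sqrt{h_j}\bigr).
\end{equation}
Thus any subsequence has a further subsequence along which $\phi_j$ converges locally uniformly to a Lipschitz function $\phi$ with $\phi(0)=0$. Put $\ell:=\sup_r\phi(r)/r$.

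If $r_j\downarrow0$ and $r>0$, then $\phi_j(\lfloor r/r_j\rfloor r_j)\le\lfloor r/r_j\rfloor\phi_j(r_j)$. Hence $\liminf_j\phi_j(r_j)/r_j\ge\ell$.Use this with $r_j=\sqrt{h_j}s$ and apply Fatou's lemma. Along the subsequence we get
\begin{equation}\label{eq:lower}
\liminf_jE_{h_j}(u_j)\ge\frac n2\ell^2.
\end{equation}
If $t_j\to t\in(0,1)$, then \eqref{eq:equi} and dominated convergence give, along the same subsequence,
\[
\limsup_jE_{t_j}(u_j)\le(1+\omega(t))\frac n2\ell^2.
\]
This proves Assumption~\ref{ass}(ii).

If in addition $u_j\to u$, then $\phi=\phi_u$. In that case \eqref{eq:lower} is the $\Gamma$-liminf inequality for $E^{KS}/2$. The representation of $E_h$ also gives $E_h(u)\le(1+\omega(h))E^{KS}(u)/2$, which is the $\Gamma$-limsup inequality. For $Z=0$ we conclude by Theorem~\ref{thm:flow}.
\end{proof}

\begin{remark}
For $Z\ne0$ the limit is in general not a gradient flow in $\cL$. Already for $N=\R$ its generator is not symmetric. Operators with such a drift occur in the Hermitian harmonic map equation of Jost and Yau \cite{JY}.
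\end{remark}

\subsection{Preliminaries: the heat kernel on $\RCD(K,\infty)$ spaces}
Let $(M,\rho,m)$ be an $\RCD(K,\infty)$ space with full support. We recall the following facts from \cite{AGMR,AGS14,AGS15,Sav}. The space $M$ is a length space. Its heat semigroup is symmetric and strongly continuous. It has Markov kernels $p_t(x,\cdot)\ll m$ defined at every point, and $P_tg$ is continuous for $t>0$ and bounded Borel $g$. The kernels satisfy
\begin{equation}\label{eq:Winf}
W_\infty(p_t(x,\cdot),p_t(y,\cdot))\le e^{-Kt}\rho(x,y).
\end{equation}
For $g\in L^2\cap L^\infty$, the function $P_tg$ is Lipschitz, and at every point
\begin{equation}\label{eq:linrev}
I(t)(\lip P_tg)^2\le P_t(g^2)-(P_tg)^2.
\end{equation}

We also use an elementary fact about length spaces. Let $v$ be a Lipschitz map and let $A\ge0$ be continuous. Then $\lip v\le A$ holds if and only if $d(v(x),v(y))\le\int_\gamma A$ for every rectifiable curve $\gamma$ joining any two points $x$ and $y$.

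\subsection{Lipschitz regularity of the flow}
\begin{proof}[Proof of Theorem~\ref{thm:geom}(b)]
Let $v\in\cL$ be bounded. By \eqref{eq:W1} and Kantorovich duality,
\[
d(T_hv(x),T_hv(y))\le\sup_g\bigl(P_h(g\circ v)(x)-P_h(g\circ v)(y)\bigr),
\]
where $g$ ranges over the $1$-Lipschitz functions on $N$ with $g(o)=0$. For each such $g$, the variance of $g\circ v$ under $p_h(x,\cdot)$ is at most
\[
\int d^2(v(y),T_hv(x))\,p_h(x,dy)\le P_h\,d^2(v,z)(x)-d^2(T_hv(x),z),
\]
where we used \eqref{eq:var}. The right-hand side is bounded, so \eqref{eq:linrev} shows that $T_hv$ is Lipschitz. The right-hand side is then continuous, and integration along curves yields
\begin{equation}\label{eq:one}
I(h)(\lip T_hv)^2\le P_h\,d^2(v,z)-d^2(T_hv,z).
\end{equation}

Suppose next that $v$ is Lipschitz, and put $r:=e^{-Kh}\rho(x,y)$. By \eqref{eq:W1} and \eqref{eq:Winf},
\[
d(T_hv(x),T_hv(y))\le r\int\sup_{0<\rho(a,a')\le r}\frac{d(v(a),v(a'))}{\rho(a,a')}\,p_h(x,da).
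\]
Letting $y\to x$ gives
\begin{equation}\label{eq:comm}
\lip T_hv\le e^{-Kh}P_h\lip v.
\end{equation}

Now let $h=t/n$, $u_k:=T_h^ku$ and $\psi_k:=d^2(u_k,z)$. Combining \eqref{eq:comm}, Jensen's inequality and \eqref{eq:one}, we obtain for $1\le k\le n$
\[
e^{2K(n-k)h}I(h)(\lip u_n)^2\le P_{(n-k+1)h}\psi_{k-1}-P_{(n-k)h}\psi_k.
\]
The right-hand side telescopes, and $I(h)\sum_{j=0}^{n-1}e^{2Kjh}=I(t)$. Therefore
\[
I(t)\bigl(\lip T_{t/n}^nu\bigr)^2\le P_t\,d^2(u,z)-d^2(T_{t/n}^nu,z).
\]

In particular, the maps $T_{t/n}^nu$ have a common Lipschitz constant. By Theorem~\ref{thm:flow} they converge in $\cL$. Since $m$ has full support, they converge at every point to a Lipschitz representative of $S_tu$. Write the last inequality in integrated form along curves and pass to the limit by dominated convergence. This proves \eqref{eq:revP}.

If $u$ is Lipschitz, then \eqref{eq:comm} gives $\lip T_{t/n}^nu\le e^{-Kt}P_t\lip u$. The same passage to the limit proves the last assertion.
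\end{proof}

\end{document}
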